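\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\GG}{\mathcal G}
\newcommand{\nn}{\mathfrak n}
\newcommand{\GEN}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}

\title[Modular group algebras of $p$-groups without reflections]{The isomorphism problem for modular group algebras of finite $p$-groups without reflections}
\author{Claude}
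\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We prove that a finite $p$-group is determined by its group algebra over any field of characteristic $p$ provided that it has a self-centralizing abelian normal subgroup on which none of its elements acts as a reflection. We deduce that the Modular Isomorphism Problem has a positive answer for $p$-groups with an abelian subgroup of index $p$, a statement which is false for $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

For finite $p$-groups, the version of the Isomorphism Problem for group rings which has proved hardest is the following one, recorded by Brauer in \cite{Brauer} and surveyed in \cite{Margolis}:

\begin{quote}
\textbf{The Modular Isomorphism Problem}: Let $F$ be a field of characteristic $p$ and $G$ a finite $p$-group. Is $G$ determined by $FG$, in the sense that every group $H$ with $FH\cong FG$ as $F$-algebras is isomorphic to $G$?
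\end{quote}

Over the integers every finite $p$-group is determined, by a theorem of Roggenkamp and Scott \cite{RS}. Over the rationals one has to restrict both groups. Garc\'ia-Bl\'azquez and del R\'io proved that two metacyclic groups with isomorphic rational group algebras are isomorphic \cite{GR1,GR2}, but for odd $p$ the rational group algebra does not separate the two non-abelian groups of order $p^3$.

In characteristic $p$ the answer is positive for abelian groups \cite{Deskins} and for groups with center of index $p^2$ \cite{Drensky}. Over the prime field it is positive for metacyclic groups \cite{Baginski,Sandling96} and for groups whose commutator subgroup is central and elementary abelian \cite{Sandling89}. Recently Tuzzolo obtained a positive answer for odd $p$ when the $(p+1)$-th dimension subgroup is trivial, for instance for groups of exponent $p$ and class less than $p$ \cite{Tuzzolo}. On the other hand, Garc\'ia-Lucas, Margolis and del R\'io found counterexamples for $p=2$ \cite{GMR}. Their groups have an abelian subgroup of index $p$. For odd $p$ the problem is open. Among groups with an abelian subgroup of index $p$ it had been solved in special cases, such as those of maximal class and order at most $p^{p+1}$ \cite{BC}.

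Our aim is a positive result for odd $p$ which puts no bound on the nilpotency class, the derived length, the exponent or the number of generators, and no condition on the field. Let $M$ be an abelian normal subgroup of a finite $p$-group $G$ and let $\Omega(M)=\{m\in M: m^p=1\}$. We call $g\in G$ a \emph{reflection on $M$} if
\[
g \text{ centralizes } \Omega(M) \quad\text{and}\quad [M,g] \text{ is cyclic and non-trivial}.
\]
In particular there are no reflections on an elementary abelian normal subgroup.

\begin{maintheorem}\label{Main}
Let $p$ be an odd prime, $F$ a field of characteristic $p$, $G$ a finite $p$-group and $H$ a group with $FG\cong FH$. Let $M$ be an abelian normal subgroup of $G$ on which no element of $G$ is a reflection, and let $K=C_G(M)$.
\begin{enumerate}
\item $H$ has a normal subgroup $L$ such that $H/L\cong G/K$ and $\overline{\F}_pL\cong \overline{\F}_pK$.
\item If $K$ is abelian then $G\cong H$.
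\end{enumerate}
\end{maintheorem}

Taking $M$ elementary abelian, part (1) provides invariants of every $p$-group of odd order. Every maximal abelian normal subgroup of a $p$-group is its own centralizer, so by part (2) a counterexample of odd order must have a reflection on each of these subgroups.

\begin{maincorollary}\label{Classes}
Let $p$ be odd and let $F$ be a field of characteristic $p$. A finite $p$-group $G$ is determined by $FG$ in each of the following cases:
\begin{enumerate}
\item $G$ has an abelian subgroup of index $p$.
\item $G$ has an elementary abelian normal subgroup with abelian centralizer.
\item $G$ has an abelian normal subgroup $M$ such that $[M,g]$ is non-cyclic for every $g\in G\setminus M$.
\item $G$ is the wreath product of a non-trivial abelian $p$-group by an arbitrary permutation $p$-group.
\item $G=S/U$, where $S$ is an extension of $T=\Z_p^d$ by a finite $p$-group acting faithfully on $T$, and $U\subseteq pT$ is an open normal subgroup of $S$.
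\end{enumerate}
\end{maincorollary}

Section~\ref{SectionNotation} contains the notation and some standard tools. In Section~\ref{SectionCentralizer} we prove the first part of Theorem~\ref{Main}. We descend from $G$ to $K$ through subgroups of index $p$, whose group algebras we regard as kernels of derivations. This is inspired by the conjugacy theory of tori in restricted Lie algebras \cite{Winter,Premet}. The descent ignores the action of $G/K$, which is recovered at the end modulo a small ideal. In Section~\ref{SectionIso} we retract the units of the group algebra of an abelian group onto the group, by a map which is insensitive to that ideal, and compare extension classes in the spirit of Whitcomb \cite{Whitcomb}.

We do not settle the Modular Isomorphism Problem for odd primes in general. The groups left over are those having a reflection on every maximal abelian normal subgroup. The hypothesis that $p$ is odd cannot be removed from Corollary~\ref{Classes}, by \cite{GMR}.

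\section{Notation and preliminaries}\label{SectionNotation}

Throughout, $p$ is an odd prime, $\Z_p$ is the ring of $p$-adic integers and $k$ is a subfield of $\overline{\F}_p$.

\subsection{Group theory}

All $p$-groups are finite. We write $[x,y]=xyx^{-1}y^{-1}$, and $g^N$ denotes the conjugacy class of $g$ in $N$. If $M$ is an abelian normal subgroup then $m\mapsto [m,g]$ is an endomorphism of $M$ with kernel $C_M(g)$ and image $[M,g]$.

\subsection{Modular group algebras}

The unit group of a ring $R$ is $\U(R)$. For a $p$-group $N$, we let $\varepsilon:kN\to k$ be the augmentation and $I(N)$ its kernel. This is the unique maximal ideal of $kN$, and it is nilpotent. A \emph{group basis} of $kN$ is a subgroup of $\U(kN)$ which is a $k$-basis. It has order $|N|$, so its elements have augmentation $1$.

If $w$ has order $p$ we put $\widetilde w=1+w+\dots+w^{p-1}$. In characteristic $p$ this equals $(w-1)^{p-1}$.

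\begin{lemma}\label{Ideals}
Let $V$ be an elementary abelian subgroup of a $p$-group $G$.
\begin{enumerate}
\item The ideal $I(V)^{p-1}$ of $kV$ is generated by the $\widetilde w$ with $1\ne w\in V$.
\item If $1\neq w\in V$, $a\in kG$ and $(w-1)a\in I(V)^{p-1}kG$, then $a\in I(V)^{p-2}kG$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w_1,\dots,w_d$ is a basis of $V$ and $t_i=w_i-1$, then $kV=k[t_1,\dots,t_d]/(t_1^p,\dots,t_d^p)$.

(1) The quotient $I(V)^{p-1}/I(V)^p$ is the space of forms of degree $p-1$ in the $t_i$. The images of the $\widetilde w$ are the forms $(\sum c_it_i)^{p-1}$ with $0\ne c\in\F_p^d$. These span the quotient, because the multinomial coefficients involved are prime to $p$ and a polynomial of degree less than $p$ vanishing on $\F_p^d$ is zero. Now apply Nakayama's Lemma.

(2) As $kG$ is free over $kV$, we may assume that $a\in kV$, and we may take $w_1=w$. Multiplication by $t_1$ sends the monomials of degree less than $p-2$ to distinct non-zero monomials of degree less than $p-1$. Hence none of them occurs in $a$.
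\end{proof}

\subsection{Derivations}\label{SubsectionDer}

Let $N$ act on $kN$ by conjugation. The formula $\delta(x)=\gamma(x)x$, for $x\in N$, identifies the $k$-linear derivations $\delta\in\Der(kN)$ with the $1$-cocycles $\gamma:N\to kN$. Inner derivations correspond to coboundaries. We say that $\delta$ is \emph{of type $g$} if $\gamma$ takes values in the span $k[g^N]$ of $g^N$. Every derivation is a sum of such derivations, one for each conjugacy class.

We use Shapiro's Lemma in the following form (see \cite[Chapter III]{Brown}). Let $D\le N$, let $S\ni 1$ be a left transversal of $D$, and let $Y=\bigoplus_{s\in S}s\cdot E$ be the $kN$-module induced from a $kD$-module $E$. Restriction to $D$ followed by projection onto $E$ is an isomorphism $H^1(N,Y)\to H^1(D,E)$. Its inverse sends the class of $\gamma_0$ to the class of
\begin{equation}\label{Shapiro}
\gamma(x)=\sum_{s\in S}s_x\cdot\gamma_0(s_x^{-1}xs),\qquad\text{where } s_x\in S\cap xsD.
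\end{equation}
In particular $H^1(N,k[g^N])\cong\Hom(C_N(g),k)$. The homomorphism corresponding to $\gamma$ sends $c$ to the coefficient of $g$ in $\gamma(c)$.

\subsection{Tools from algebraic groups and module theory}

We need three facts about linear algebraic groups and varieties over an algebraically closed field \cite[2.2, AG.17.3 and 4.10]{Borel}:
\begin{itemize}
\item[(AG1)] A subgroup generated by closed connected subgroups is closed and connected.
\item[(AG2)] A morphism of smooth irreducible varieties whose differential is surjective at some point has dense image.
\item[(AG3)] (Kostant--Rosenlicht) The orbits of a unipotent group on an affine variety are closed.
\end{itemize}

We also use the Krull--Schmidt Theorem and the following form of Fitting's Lemma. Let $\alpha:X\to Y$ and $\beta:Y\to X$ be homomorphisms of finite modules. Let $X_1$ and $X_0$ be the image and the kernel of $(\beta\alpha)^n$ for $n$ large, and define $Y_1$ and $Y_0$ likewise using $\alpha\beta$. Then
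\begin{equation}\label{Fitting}
X=X_1\oplus X_0,\qquad Y=Y_1\oplus Y_0,\qquad \alpha:X_1\to Y_1\text{ is an isomorphism}.
\end{equation}

\section{The centralizer of an abelian normal subgroup}\label{SectionCentralizer}

In this section $k=\overline{\F}_p$. Its main result, Theorem~\ref{Graded}, rests on three lemmas. The first shows that certain derivations are small modulo inner derivations.

Let $M$ be an abelian normal subgroup of a $p$-group $N$ and let $K=C_N(M)$. We call $\delta\in\Der(kN)$ \emph{small} if there is $w\in M\cap Z(N)\cap N'$ of order $p$ such that
\[
\delta(kN)\subseteq (w-1)^{p-2}kN\quad\text{and}\quad \delta(kK)\subseteq (w-1)^{p-1}kN.
\]

\begin{lemma}\label{Small}
With this notation, let $g\in N$ satisfy one of the following conditions:
\begin{itemize}
\item[(a)] $1\ne [b,g]\in Z(N)$ for some $b\in\Omega(M)$.
\item[(b)] $\Omega(M)\subseteq Z(N)$ and $[M,g]$ is not cyclic.
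\end{itemize}
Then every derivation of type $g$ is a linear combination of small derivations and inner derivations.
\end{lemma}

\begin{proof}
Let $C=C_N(g)$. As $\Hom(C,\F_p)$ spans $\Hom(C,k)$, it is enough to represent by a small derivation the class in $H^1(N,k[g^N])$ corresponding to a given $f\in\Hom(C,\F_p)$.

We claim that there is $b\in M$ such that $w=[b,g]$ is central in $N$ of order $p$, and $f(b^p)=0$. Note that $w^p=1$ forces $b^p\in C$. In case (a) the claim is clear. In case (b) let $B=\{b\in M:[b,g]^p=1\}$. Then $B/C_M(g)\cong\Omega([M,g])$ has order at least $p^2$. So the kernel of the homomorphism $B\to\F_p$, $b\mapsto f(b^p)$, is not contained in $C_M(g)$, which proves the claim.

Put $t=w-1$, $E=g\,k\GEN{w}$ and $D=\{x\in N:[x,g]\in\GEN{w}\}$. Then $C$ is normal of index $p$ in $D=C\GEN{b}$, and $k[g^N]$ is induced from the $kD$-module $E$. On $E$ the group $C$ acts trivially and $b$ acts as multiplication by $w$. Let $\gamma_0:D\to E$ be a cocycle corresponding to our class. The coefficient of $g$ in $\gamma_0(b^p)=\widetilde w\,\gamma_0(b)$ is $f(b^p)=0$, and it is also $\varepsilon(\gamma_0(b))$. Hence $\gamma_0(b)\in tE$. After subtracting a coboundary we may assume that $\gamma_0(b)=0$. Then
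\begin{equation}\label{Conjb}
\gamma_0(bxb^{-1})=w\gamma_0(x)\qquad(x\in D).
\end{equation}

If $x\in D\cap K$ then \eqref{Conjb} gives $t\gamma_0(x)=0$, that is, $\gamma_0(x)\in t^{p-1}E$. For arbitrary $x\in D$ we have $bxb^{-1}=mx$ with $m=[b,x]\in M\cap C$. So \eqref{Conjb} gives $t\gamma_0(x)=\gamma_0(m)\in t^{p-1}E$, and therefore $\gamma_0(x)\in t^{p-2}E$.

Now define $\gamma$ by \eqref{Shapiro}, with $S=S_1S_2$, where $S_1$ is a left transversal of $KD$ in $N$ and $S_2\subseteq K$ is a left transversal of $D$ in $KD$. Since $K$ is normal in $N$, this choice ensures that $s_x^{-1}xs\in D\cap K$ for all $x\in K$ and $s\in S$. As $w$ is central, we obtain $\gamma(N)\subseteq t^{p-2}kN$ and $\gamma(K)\subseteq t^{p-1}kN$. Thus the derivation associated with $\gamma$ is small.
\end{proof}

Small derivations can be exponentiated. Let $\delta$ be small with respect to $w$, and let $t=w-1$. As $p\ge 3$ and $w\in K$, we have $\delta(kN)\subseteq tkN$ and $\delta(t)\in t^2kN$. Hence $\delta(t^ikN)\subseteq t^{i+1}kN$ for all $i$. Since $t^p=0$, it follows that $\delta^i(a)\delta^j(a')=0$ for all $a,a'\in kN$ whenever $i+j\ge p$. By the Leibniz rule, the maps
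\[
\exp(\lambda\delta)=\sum_{i=0}^{p-1}\frac{\lambda^i\delta^i}{i!}\qquad(\lambda\in k)
\]
form a closed connected subgroup of $\Aut(kN)$, and its Lie algebra contains $\delta$. They act trivially on $I(N)/I(N)^2$, because $w\in N'$ gives $t\in I(N)^2$. Moreover
\begin{equation}\label{ExpK}
\exp(\lambda\delta)(a)\equiv a \mod t^{p-1}kN\qquad(a\in kK).
\end{equation}

\begin{lemma}\label{Step}
Let $N$ be a $p$-group and $N_1$ a subgroup of index $p$. Let $\GG$ be a closed connected subgroup of $\Aut(kN)$ acting trivially on $I(N)/I(N)^2$. Suppose that $\Lie(\GG)$ contains all the derivations of type $g$ for every $g\in N\setminus N_1$. Then for every group basis $X$ of $kN$ there are a subgroup $X_1$ of $X$ and $\Psi\in\GG$ with $\Psi(kN_1)=kX_1$.
\end{lemma}

\begin{proof}
Let $I=I(N)$ and $\nn=\{\delta\in\Der(kN):\delta(kN)\subseteq I^2\}$. The elements of $\nn$ map $I^i$ into $I^{i+1}$, so they are nilpotent. The group $\GG$ is unipotent and $\Lie(\GG)\subseteq\nn$.

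Let $\chi:N\to\F_p$ be a homomorphism with kernel $N_1$, and let $\partial$ be the derivation with $\partial(x)=\chi(x)x$ for $x\in N$. Then $\partial^p=\partial$ and $\ker\partial=kN_1$. If $\delta$ has type $g$ then $[\partial,\delta]=\chi(g)\delta$. Therefore the hypothesis yields
\begin{equation}\label{Tangent}
[\partial,\Der(kN)]\subseteq\nn\quad\text{and}\quad \nn=\nn_0+[\Lie(\GG),\partial],
\end{equation}
where $\nn_0$ is the centralizer of $\partial$ in $\nn$.

For $\mu\in\Hom(X,k)$ let $\partial_\mu$ be the derivation with $\partial_\mu(x)=\mu(x)x$ for $x\in X$. These derivations commute with each other. Moreover $\mu\mapsto\varepsilon\partial_\mu$ is a bijection onto the space of linear forms on $kN$ vanishing on $k+I^2$. Let $\partial_X=\partial_\nu$ be the one with $\varepsilon\partial_X=\varepsilon\partial$.

\medskip
\noindent\textbf{Claim}. $\partial_X\in\partial+\nn$.

Indeed, let $\delta=\partial_X-\partial$, so that $\varepsilon\delta=0$. For every $\mu$ we have $[\delta,\partial_\mu]=-[\partial,\partial_\mu]\in\nn$, by \eqref{Tangent}. Composing with $\varepsilon$ we get $\varepsilon\partial_\mu\delta=0$ for all $\mu$. Hence $\delta(kN)\subseteq I\cap(k+I^2)=I^2$, as claimed.

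\medskip
If $\Psi\in\GG$ then $\Psi(N)$ is a group basis and $\Psi\partial\Psi^{-1}=\partial_{\Psi(N)}$. So the Claim, which holds for every group basis, also shows that $\GG$ acts by conjugation on the affine space $\partial+\nn$. Consider the morphism
\[
\GG\times(\partial+\nn_0)\to\partial+\nn,\qquad(\Psi,y)\mapsto\Psi y\Psi^{-1}.
\]
By \eqref{Tangent} its differential at $(1,\partial)$ is surjective, so its image is dense by (AG2).

Let $q\ge |N|$ be a power of $p$ such that $\nu(X)\subseteq\F_q$. For $\delta\in\nn_0$ we have $(\partial+\delta)^q=\partial^q+\delta^q=\partial$. Therefore the morphism $y\mapsto y^q$ from $\partial+\nn$ to $\Der(kN)$ sends a dense subset into the $\GG$-orbit of $\partial$. This orbit is closed by (AG3), so it contains $y^q$ for every $y\in\partial+\nn$. In particular $\partial_X=\partial_X^q=\Psi\partial\Psi^{-1}$ for some $\Psi\in\GG$. Taking kernels, we get $\Psi(kN_1)=kX_1$ with $X_1=\ker\nu$.
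\end{proof}

For the rest of the section $G$ is a $p$-group, $M$ is an abelian normal subgroup of $G$ on which no element of $G$ is a reflection, and $H$ is a group basis of $kG$. We set
\[
K=C_G(M),\qquad V=\Omega(M),\qquad J=I(V)^{p-1}kG.
\]
As $V$ is normal in $G$, the ideal $J$ is two-sided.

\begin{lemma}\label{Descent}
There are a subgroup $L$ of $H$, an algebra isomorphism $\psi:kK\to kL$ and $u\in\U(kG)$ such that
\begin{equation}\label{Congruence}
\psi(a)\equiv uau^{-1}\mod J\qquad(a\in kK).
\end{equation}
\end{lemma}

\begin{proof}
Consider the subgroups $N$ with $K\le N\le G$ for which there are $X\le H$, an isomorphism $\psi:kN\to kX$ and $u\in\U(kG)$ satisfying \eqref{Congruence}. One of them is $G$, with $\psi$ the identity. Let $N$ be minimal among them and suppose that $N\ne K$.

We first find a subgroup $N_1\supseteq K$ of index $p$ in $N$ such that Lemma~\ref{Small} applies to every $g\in N\setminus N_1$. Suppose that $V\not\subseteq Z(N)$. As $N$ is nilpotent, there is $b\in V\setminus Z(N)$ with $[b,N]\subseteq Z(N)$. We let $N_1$ be a maximal subgroup containing $C_N(b)$, and then condition (a) holds outside $N_1$. Suppose now that $V\subseteq Z(N)$. We let $N_1$ be any maximal subgroup containing $K$. An element $g\in N\setminus N_1$ centralizes $V$ but not $M$, and it is not a reflection, so it satisfies (b).

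Let $\GG$ be the subgroup of $\Aut(kN)$ generated by the inner automorphisms and by the $\exp(\lambda\delta)$ with $\delta$ small and $\lambda\in k$. It is closed and connected by (AG1), and it acts trivially on $I(N)/I(N)^2$. Its Lie algebra contains the inner and the small derivations. By Lemma~\ref{Small} we may apply Lemma~\ref{Step} to the group basis $\psi^{-1}(X)$. We obtain $\Psi\in\GG$ and $X_1\le X$ such that $\psi\Psi(kN_1)=kX_1$.

Let $J_N=I(V)^{p-1}kN$. We claim that for some $v\in\U(kN)$,
\begin{equation}\label{PsiK}
\Psi(a)\equiv vav^{-1}\mod J_N\qquad(a\in kK).
\end{equation}
By \eqref{ExpK}, the generators of $\GG$ and their inverses have this property. An automorphism with this property maps $I(V)^{p-1}\subseteq kK$ into $J_N$, and hence preserves $J_N$. So the property is inherited by compositions, and the claim follows.

For the same reason \eqref{Congruence} implies that $\psi(J_N)\subseteq J$. Applying $\psi$ to \eqref{PsiK} we see that $\psi\Psi$ satisfies \eqref{Congruence} with $\psi(v)u$ in place of $u$. Its restriction to $kN_1$ contradicts the minimality of $N$.
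\end{proof}

The cosets of $K$ grade $kG$ by the group $G/K$. As $V\subseteq K$, this grading passes to $kG/J$.

\begin{theorem}\label{Graded}
There are an epimorphism $\pi:H\to G/K$, with kernel $L$ say, an algebra isomorphism $\theta:kL\to kK$ and an algebra homomorphism $\Phi:kH\to kG/J$ such that
\begin{enumerate}
\item $\Phi(h)$ is homogeneous of degree $\pi(h)$ for every $h\in H$, and
\item $\Phi(a)=\theta(a)+J$ for every $a\in kL$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $L$, $\psi$ and $u$ as in Lemma~\ref{Descent}. Replacing $H$ by $u^{-1}Hu$ we may assume that $u=1$. Let $\theta=\psi^{-1}$ and $A=kG/J=\bigoplus_{x\in G/K}A_x$. By \eqref{Congruence}, the image of $kL$ in $A$ is $A_1$, and $I(L)kG+J=I(K)kG$. Since $p-1\ge 2$ we have $J\subseteq I(K)kG\cdot I(G)$. So Nakayama's Lemma gives $I(L)kH=I(K)kG$, which is a two-sided ideal. Hence $L=\{h\in H:h-1\in I(L)kH\}$ is normal in $H$, and the image of $H$ in $A$ normalizes $A_1$.

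Let $Q$ be the image of $I(V)^{p-2}kG$ in $A$. It is a proper graded ideal, and $Q^2=0$ because $2(p-2)\ge p-1$.

\medskip
\noindent\textbf{Claim}. If $1\ne y\in G/K$ and $c\in A_y$ centralizes $A_1$, then $c\in Q$.

Indeed, write $c=ag+J$ with $a\in kK$ and $g\in G\setminus K$. As $[M,g]\ne1$, there is $m\in M$ such that $w=[m,g]$ has order $p$. Since $m$ and $w$ commute with $a$, we have $c=mcm^{-1}=wc$. The claim follows from Lemma~\ref{Ideals}(2).

\medskip
Let $h\in H$ and let $\bar h=\sum_x h_x$ be its image in $A$, with $h_x\in A_x$. For $a\in A_1$ put $a'=\bar ha\bar h^{-1}\in A_1$. Comparing homogeneous components in $\bar ha=a'\bar h$ gives $h_xa=a'h_x$ for all $x$. Some $h_x$ has non-zero augmentation and hence is a unit. For this $x$ and every $y\ne x$, the homogeneous element $h_x^{-1}h_y$ centralizes $A_1$, so $h_y\in Q$ by the Claim. In particular $x$ is unique. Define $\pi(h)=x$ and $\Phi(h)=h_x$.

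Because $Q^2=0$, the component of degree $\pi(h)\pi(h')$ of $\bar h\bar h'$ is the unit $\Phi(h)\Phi(h')$. Thus $\pi$ and $\Phi$ are multiplicative, and $\Phi$ extends linearly to $kH$. The image of $H$ spans $A/Q$, in which every homogeneous component is non-zero, so $\pi$ is surjective. As $L\subseteq\ker\pi$ and $|L|=|K|$, we have $L=\ker\pi$. Finally, for $a\in kL$ we have $\Phi(a)=a+J=\theta(a)+J$.
\end{proof}

\section{The Isomorphism Problem for $p$-groups without reflections}\label{SectionIso}

Until the end of the proof of Proposition~\ref{Linked}, $k$ is a finite field and $W$ is the unramified extension of $\Z_p$ with residue field $k$. For an abelian $p$-group $K$ we write
\[
K_W=W\otimes_{\Z}K\quad\text{and}\quad J_K=I(\Omega(K))^{p-1}kK.
\]
Since $I(\Omega(K))kK=\{a\in kK:a^p=0\}$, every algebra isomorphism $kL\to kK$ maps $J_L$ onto $J_K$.

The map in the next lemma is the constant term of a logarithmic derivative, that is, the component at the identity of the Dennis trace.

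\begin{lemma}\label{Retraction}
Let $K$ be an abelian $p$-group. There is an $\Aut(K)$-equivariant homomorphism $r:\U(kK/J_K)\to K_W$ such that
\begin{enumerate}
\item $r(g)=1\otimes g$ for $g\in K$;
\item if $u=\sum_g u_gg\in k\Omega(K)$ has augmentation $1$, then $r(u)=\sum_g u_g^p\otimes g$, an element of $k\otimes\Omega(K)=\Omega(K)_W\subseteq K_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d:WK\to WK\otimes_\Z K$ be the $W$-linear map with $d(g)=g\otimes g$. It is a derivation with values in a $WK$-module annihilated by $|K|$. Let $\tau:WK\otimes K\to K_W$ be induced by taking the coefficient of $1$ in $WK$. Then $\tau d=0$. The map
\[
\rho:\U(WK)\to K_W,\qquad \rho(u)=\tau(u^{-1}du),
\]
is an $\Aut(K)$-equivariant homomorphism with $\rho(g)=1\otimes g$.

The ring $WK$ is local, so $\U(WK)\to\U(kK/J_K)$ is surjective. For proper ideals $I_1,I_2$ of $WK$ we have $1+I_1+I_2=(1+I_1)(1+I_2)$. Hence, by Lemma~\ref{Ideals}(1), the kernel is generated by the units $1-x$ with $x=pa$ or $x=\widetilde wa$, where $a\in WK$ and $w\in K$ has order $p$. We have $\widetilde w^{\,n}=p^{n-1}\widetilde w$, so in both cases
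\[
\rho(1-x)=-\sum_{n\ge1}\tau(x^{n-1}dx)
\]
is a finite sum. We show that each term vanishes. For $n=1$ this is because $\tau d=0$. If $x=pa$ then $x^{n-1}dx=(p^n/n)\,d(a^n)$ with $p^n/n\in\Z_p$, and this is killed by $\tau$.

Let $x=\widetilde wa$ and $n\ge2$. As $p$ is odd, $\widetilde w\,d\widetilde w=\widetilde w\otimes w^{p(p-1)/2}=0$ and $p^{n-1}/n\in p\Z_p$. Therefore
\[
\tau(x^{n-1}dx)=\frac{p^{n-1}}{n}\,\tau\big(\widetilde w\,d(a^n)\big)=-\frac{p^{n-1}}{n}\,\tau(a^n\,d\widetilde w)=0,
\]
because $p\,d\widetilde w=0$. So $\rho$ induces a homomorphism $r$ satisfying (1).

For (2), lift $u$ to $W\Omega(K)$. Its derivative is annihilated by $p$, so we may compute modulo $p$, where $u^{-1}=u^{p-1}$. Thus
\[
r(u)=\sum_{g_1\cdots g_p=1}u_{g_1}\cdots u_{g_p}\otimes g_p,
\]
with the $g_i$ in $\Omega(K)$. Group the tuples into orbits under cyclic permutation. An orbit of length $p$ contributes $u_{g_1}\cdots u_{g_p}\otimes g_1\cdots g_p=0$, and the constant tuples contribute $\sum_g u_g^p\otimes g$.
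\end{proof}

Let $P$ be a $p$-group, and let $G$ and $H$ be extensions of abelian $p$-groups $K$ and $L$ with $G/K=P=H/L$. We say that they are \emph{linked} if there are an algebra isomorphism $\theta:kL\to kK$ and an isomorphism of $P$-graded algebras
\[
\Phi:kH/J_LkH\to kG/J_KkG
\]
whose restriction $kL/J_L\to kK/J_K$ to the identity components is induced by $\theta$. This relation is symmetric.

\begin{proposition}\label{Linked}
If $G$ and $H$ are linked then $G\cong H$.
\end{proposition}

\begin{proof}
Choose representatives $g_x\in G$ and $h_x\in H$ of the elements $x\in P$. Let $\kappa(x,y)=g_xg_yg_{xy}^{-1}$ and $\lambda(x,y)=h_xh_yh_{xy}^{-1}$ be the associated $2$-cocycles. It suffices to find an isomorphism of $\Z_pP$-modules $L\to K$ carrying the class $[\lambda]$ to $[\kappa]$.

Write $\Phi(h_x)=u_xg_x$ with $u_x\in\U(kK/J_K)$. As $kK/J_K$ is commutative, conjugation by $u_xg_x$ acts on it as $x$ does. So $\Phi$ is $P$-equivariant on $L$, and
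\[
\Phi(\lambda(x,y))=u_x\;{}^xu_y\;u_{xy}^{-1}\;\kappa(x,y).
\]
Hence, with $r$ as in Lemma~\ref{Retraction}, the map $r\Phi:L\to K_W$ extends to a homomorphism of $WP$-modules $\alpha:L_W\to K_W$ with $\alpha_*[\lambda]=[\kappa]$ in $H^2(P,K_W)$. By symmetry we obtain $\beta:K_W\to L_W$ with $\beta_*[\kappa]=[\lambda]$. These maps need not be bijective.

\medskip
\noindent\textbf{Claim}. $L_W\cong K_W$ as $WP$-modules.

We use induction on the exponent $p^n$ of $K$. This is the least power of $p$ such that $a^{p^n}=0$ for all $a\in I(K)$, so it is also the exponent of $L$. The case $n=0$ is trivial. Let $n\ge1$ and $q=p^{n-1}$. The group $K^q$ is elementary abelian and $k[K^q]=\{a^q:a\in kK\}$, and the same holds for $L$. Thus $\theta(k[L^q])=k[K^q]$.

Let $e_1,\dots,e_s$ be a basis of $L^q$. The elements $\theta(e_i)-1$ form a basis of $I(K^q)/I(K^q)^2$. This space is identified with $k\otimes K^q=qK_W$ by $\sum a_gg\mapsto\sum a_g\otimes g$. By Lemma~\ref{Retraction}(2), the elements $\alpha(1\otimes e_i)$ are obtained from this basis by applying the Frobenius automorphism of $k$, so they also form a basis. Hence $\alpha$ maps $qL_W$ bijectively onto $qK_W$, and likewise $\beta$ maps $qK_W$ bijectively onto $qL_W$.

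Let $L_W=X_1\oplus X_0$ and $K_W=Y_1\oplus Y_0$ be the decompositions \eqref{Fitting} for $\alpha$ and $\beta$. On $qX_0$ the map $\beta\alpha$ is both injective and nilpotent. So $qX_0=0$, and similarly $qY_0=0$.

On the other hand, $\theta$ induces an isomorphism $k[L/L^q]\to k[K/K^q]$. It maps $J_{L/L^q}$ onto $J_{K/K^q}$, and these ideals contain the images of $J_L$ and $J_K$. Therefore $\Phi$ passes to the corresponding quotients, and $G/K^q$ and $H/L^q$ are linked. By the induction hypothesis,
\[
X_1/qX_1\oplus X_0=L_W/qL_W\cong K_W/qK_W=Y_1/qY_1\oplus Y_0.
\]
As $X_1\cong Y_1$, the Krull--Schmidt Theorem gives $X_0\cong Y_0$. This proves the Claim.

\medskip
As $\Z_pP$-modules, $L_W$ and $K_W$ are direct sums of $[k:\F_p]$ copies of $L$ and $K$ respectively. Hence $L\cong K$ as $\Z_pP$-modules, by the Claim and the Krull--Schmidt Theorem.

Choose a $\Z_p$-linear map $\ell:W\to\Z_p$ with $\ell(1)=1$. Then $\alpha'=(\ell\otimes1)\alpha|_L:L\to K$ and $\beta'=(\ell\otimes1)\beta|_K:K\to L$ are $\Z_pP$-homomorphisms with $\alpha'_*[\lambda]=[\kappa]$ and $\beta'_*[\kappa]=[\lambda]$. Let $L=L_1\oplus L_0$ and $K=K_1\oplus K_0$ be the decompositions \eqref{Fitting} for $\alpha'$ and $\beta'$. The class $[\lambda]$ is fixed by every power of $\beta'\alpha'$, so it lies in the summand $H^2(P,L_1)$. Moreover $L_0\cong K_0$, again by the Krull--Schmidt Theorem. The direct sum of $\alpha':L_1\to K_1$ and any isomorphism $L_0\to K_0$ is then an isomorphism $L\to K$ carrying $[\lambda]$ to $[\kappa]$.
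\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{Main}]
We have $|H|=|G|$. The existence of an isomorphism between the group algebras of $G$ and $H$ amounts to the solvability of a system of polynomial equations with coefficients in $\F_p$. So $\overline{\F}_pG\cong\overline{\F}_pH$ by the Nullstellensatz, and we may regard $H$ as a group basis of $kG$ for $k=\overline{\F}_p$. Take $\pi$, $L$, $\theta$ and $\Phi$ as in Theorem~\ref{Graded}. Then $\pi$ and $\theta$ prove (1).

Suppose that $K$ is abelian. Then $L$ is abelian too, and $\theta(J_L)=J_K$. Identify $H/L$ with $P=G/K$ through $\pi$. As $\Omega(M)\subseteq\Omega(K)$ we have $J\subseteq J_KkG$. So $\Phi$ induces a homomorphism of $P$-graded algebras $kH/J_LkH\to kG/J_KkG$. On the identity components it is the isomorphism induced by $\theta$. Every homogeneous component contains a unit, so the homomorphism is bijective. This isomorphism and $\theta$ are both defined over a finite subfield of $k$. Over that subfield $G$ and $H$ are linked, and $G\cong H$ by Proposition~\ref{Linked}.
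\end{proof}

\begin{proof}[Proof of Corollary~\ref{Classes}]
Cases (2) and (3) are immediate from Theorem~\ref{Main}(2); note that $C_G(M)=M$ in case (3).

In case (4), if $B$ is the base group then $C_G(\Omega(B))=B$, so (2) applies.

In case (5), $V=p^{-1}U/U$ is an elementary abelian normal subgroup of $G$, isomorphic to $U/pU$ as an $S/T$-module. For odd $p$ the kernel of $\GL_d(\Z_p)\to\GL_d(\F_p)$ is torsion-free. Hence $S/T$ acts faithfully on $V$. So $C_G(V)=T/U$ is abelian, and (2) applies.

In case (1), let $M$ be an abelian subgroup of index $p$. If $G$ is abelian then (2) applies, so we assume that $C_G(M)=M$. By Theorem~\ref{Main} we may also assume that some $g\in G$ is a reflection on $M$. Then $G=M\GEN{g}$ and $Z(G)=C_M(g)$. Let $c=[m,g]$ generate $[M,g]$, and write $gcg^{-1}=c^s$ with $s\equiv1\bmod p$. Since $g^p\in M$,
\[
1=[m,g^p]=c^{1+s+\dots+s^{p-1}}.
\]
As $p$ is odd, this exponent is not divisible by $p^2$. Hence $[M:C_M(g)]=|[M,g]|=p$, and $Z(G)$ has index $p^2$ in $G$. By Drensky's theorem \cite{Drensky}, a finite $p$-group with center of index $p^2$ is determined by its group algebra over any field of characteristic $p$.
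\end{proof}

\end{document}
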